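\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\CH}{\mathcal{CH}^+}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of decay at the Cauchy horizon]{A short proof of boundedness, decay and regularity of scalar waves at the Cauchy horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hintz's theorem that scalar waves on Reissner--Nordstr\"om and Kerr spacetimes decay along the Cauchy horizon in a Sobolev space logarithmically better than $H^{1/2}$. The proof consists of one energy estimate, two integrations in the radial variable, and Plancherel's theorem. It covers the whole subextremal range and slightly improves the decay rates.
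\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

A subextremal black hole with non-zero charge or angular momentum has an event horizon at $r=r_2$ and a Cauchy horizon $\CH$ at $r=r_1\in(0,r_2)$. We study how the decay of a scalar wave outside the black hole is passed on to $\CH$. Decay is measured by a function $t_0$ which differs from the Boyer--Lindquist time by a function of $r$. It is chosen so that $(t_0,r,\omega)$, $\omega\in\Sph^2$, are regular coordinates at both horizons, and so that $t_0$ is the retarded time for large $r$. Initial data are posed on a spacelike hypersurface which runs from spatial infinity across the event horizon.

\begin{thm}
\label{ThmIntro}
Let $g$ be a subextremal Reissner--Nordstr\"om metric with non-zero charge, or a subextremal Kerr metric with non-zero angular momentum. Let $\Box_g u=0$, with initial data in $C_c^\infty$. Then $u$ extends continuously to $\CH$, and
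\[
  |u|\leq Ct_0^{-2},\qquad t_0\geq1,\ r>r_1.
\]
Moreover, let $0<\delta<r_2-r_1$ and $0<\eps<2$. Then $(t_0,\omega)\mapsto u(t_0,\cdot,\omega)$ is a smooth map into $H^{1/2+(1/2+\eps)\log}((r_1,r_1+\delta))$. This map and each of its derivatives have norm $O(t_0^{-2+\eps})$.
\end{thm}

The norm of $f$ in $H^{s+\ell\log}(\R^n)$ is $\|\la\xi\ra^s\la\log\la\xi\ra\ra^\ell\hat f\|_{L^2}$, where $\la\xi\ra^2=1+|\xi|^2$. The corresponding spaces on open sets are defined by restriction, and a factor $\Sph^2$ is handled with a finite atlas.

Theorem~\ref{ThmIntro} is due to Hintz \cite[Theorem~1.1]{Hintz}, who proved it with $t_0^{-2+\eps}$ in place of $t_0^{-2}$ and, on Kerr, for small angular momentum. As in \cite{Hintz}, it follows from a conditional statement, Theorem~\ref{ThmMain} below, in which an arbitrary rate $t_0^{-\alpha}$ is assumed in the exterior. The proof of that statement uses only textbook facts. To deduce Theorem~\ref{ThmIntro} we need the same exterior input as \cite{Hintz}:

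\begin{thm}[Price's law]
\label{ThmPrice}
For $g$ and $u$ as in Theorem~\ref{ThmIntro}, we have $|u|\leq Ct_0^{-3}$ in $t_0\geq1$, $r\geq r_2$.
\end{thm}

See Tataru \cite{Tataru} for slowly rotating Kerr, \cite[Theorem~1.2]{HintzPrice} for all subextremal Kerr metrics, and Angelopoulos, Aretakis, and Gajic \cite{AAG} for Reissner--Nordstr\"om.

\subsection{Sketch of the proof}

Let $v$ be the advanced time and $x=r-r_1$. We work in ingoing coordinates until the last step, although $\CH$ lies at $v=\infty$ in these coordinates.

\medskip

\textit{Step 1.} (See \S\S\ref{SubsecLoc}--\ref{SubsecInt}.) One multiplier gives an energy estimate from just outside the event horizon down to $x=0$. It contains a factor $x^2$, which outweighs the blue-shift. The resulting bound is crude: $u$ and its derivatives in $v$ and the angles are $O(x^{-1/2}\la v\ra^{-\alpha})$.

\medskip

\textit{Step 2.} (See \S\ref{SubsecInt}.) The crude bound suffices because $x^{-1/2}$ is integrable. The wave equation expresses $\pa_r$ of the outgoing null derivative of $u$ through the derivatives estimated in Step~1. Hence this null derivative is $O(\la v\ra^{-\alpha})$, with no loss at $x=0$.

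\medskip

\textit{Step 3.} (See \S\S\ref{SubsecReg} and \ref{SecLog}.) In coordinates regular at $\CH$, Step~2 says that
\[
  |x\pa_xu|\leq C(t_0+|\log x|)^{-\alpha}.
\]
Decay, continuity and Sobolev regularity follow from this by one-variable arguments.

\subsection{Motivation and previous work}

The wave equation inside a black hole is the standard linear model for strong cosmic censorship. Waves are bounded and continuous up to $\CH$, by work of Franzen \cite{FranzenRN,FranzenKerr} and Hintz \cite{Hintz}. Generically they are not in $H^1_{\mathrm{loc}}$ there; see Luk--Oh \cite{LukOh}, and Luk--Sbierski \cite{LukSbierski} together with \cite{HintzPrice}. For the Einstein equations we refer to \cite{DafermosLuk,Gurriaran,LukSbierskiWNS}.

The proof in \cite{Hintz} builds on work of Hintz and Vasy \cite{HintzVasy}. It adds two artificial horizons and a complex absorbing operator, uses resolvent estimates at the trapped set, perturbs resonances off the real axis, and ends with a borderline radial point estimate in the b-calculus. None of this is needed here. The vector field proofs in \cite{FranzenRN,FranzenKerr,LukSbierski} divide the interior into several regions, each with its own multiplier. The introduction of \cite{DafermosLuk} describes a streamlined version of Franzen's boundedness argument, starting inside the black hole, with a multiplier weighted in $r$ and in both null coordinates.

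Closest to the present paper is the work of Ma and Zhang \cite{MaZhang}, who also combine energy estimates with integration of the equation in a null direction. Step~2 is an instance of this idea. They obtain precise $t_0^{-3}$ asymptotics, which we do not. To do so they assume sharp asymptotics on the event horizon, separate the spherical mean from the higher modes, and work in three regions. Our contribution is the observation that the integration needs only a bound which blows up at $\CH$, and that a single explicit multiplier provides one.

The ingredients of the multiplier are known. Its positivity at $r=r_2$ is the red-shift effect of Dafermos and Rodnianski \cite{DafermosRodnianski}. Steep radial weights are used to absorb error terms in \cite{FranzenRN,LukSbierski,DafermosLuk}. The factor $x^2$ plays the role of the low regularity radial point estimate in \cite{HintzVasy,Hintz}. Angular regularity comes from Carter's operator \cite{Carter}, as in \cite{AnderssonBlue,Hintz,MaZhang}.

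\section{Setup and proof of the main theorem}
\label{SecPf}

We treat both families at once by working with the Kerr--Newman metric. Scale the mass to $1$, and assume that the angular momentum $a$ and the charge $Q$ satisfy $0<\gamma:=a^2+Q^2<1$. Put
\[
  \mu=r^2-2r+\gamma=(r-r_1)(r-r_2),\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad x=r-r_1.
\]
Then $0<r_1<r_2<2$ and $1+\mu\geq\gamma$. In ingoing coordinates on $M=\R_v\times(r_1,\infty)_r\times\Sph^2_{\theta,\phi}$, with $\sigma=dv-a\sin^2\theta\,d\phi$, the metric is
\[
  g=-\frac{\mu}{\rho^2}\sigma^2+2\sigma\,dr+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\bigl(a\,dv-(r^2+a^2)\,d\phi\bigr)^2.
\]
Subscripts $v,r,\theta,\phi$ denote derivatives in these coordinates. Integrals and divergences on $M$ refer to the measure $\sin\theta\,dv\,dr\,d\theta\,d\phi$. Let
\[
  K=(r^2+a^2)\pa_v+a\pa_\phi,\qquad |D\psi|^2=\psi_\theta^2+\Bigl(\frac{\psi_\phi}{\sin\theta}+a\sin\theta\,\psi_v\Bigr)^2.
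\]
The rescaled dual metric $G=\rho^2g^{-1}$ and the operator $P=\rho^2\Box_g$ are
\begin{align}
\label{EqG}
  G(d\psi,d\psi)&=\mu\psi_r^2+2\psi_rK\psi+|D\psi|^2,\\
\label{EqP}
  P\psi=\dv(\rho^2\nabla\psi)&=\pa_r(\mu\psi_r+2K\psi)-2r\psi_v+\cC\psi,
\end{align}
where $\cC=\Delta_{\Sph^2}+2a\pa_v\pa_\phi+a^2\sin^2\theta\,\pa_v^2$ is Carter's operator, and $\Delta_{\Sph^2}\leq0$. The function $\tau=v-r$ is a time function on $M$: since $\gamma=r_1r_2<2r$,
\[
  G(d\tau,d\tau)=\mu-2(r^2+a^2)+a^2\sin^2\theta\leq\gamma-2r-r^2<0.
\]

Coordinates which are regular at $\CH$ are $(t_0,x,\omega)$, $\omega=(\theta,\phi_0)$, with
\begin{equation}
\label{EqChange}
  t_0=v-A(r),\qquad\phi_0=\phi-B(r).
\end{equation}
Here $A,B\in C^\infty((r_1,\infty))$ are any functions for which $b_1=A'-2(r^2+a^2)/\mu$ and $b_2=B'-2a/\mu$ are smooth down to $r=r_1$. This includes both time functions $t_0$ and $t_*$ of \cite{Hintz}. We reserve $\pa_x$ for the radial derivative at fixed $(t_0,\omega)$, so
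\begin{equation}
\label{EqDx}
  \mu\pa_x=\mu\pa_r+2K+\mu(b_1\pa_v+b_2\pa_\phi).
\end{equation}
As $x\to0$ we have $A'=-(\kappa x)^{-1}+O(1)$, where $\kappa=\frac{r_2-r_1}{2(r_1^2+a^2)}>0$. Hence
\begin{equation}
\label{EqV}
  \la v\ra\asymp t_0+|\log x|\qquad\text{for $t_0\geq1$ and $r$ bounded.}
\end{equation}

We write $f=\cO(w)$ if $|Vf|\leq C_Vw$ for every finite, possibly empty, product $V$ of $\pa_v$ and smooth vector fields on $\Sph^2$. Equivalently, the covariant derivatives of $f$ of each order on the cylinders $\R\times\{r\}\times\Sph^2$, with their standard product metric, are bounded by a multiple of $w$, uniformly in $r$. The map \eqref{EqChange} is an isometry of each cylinder, so this notation has the same meaning in both coordinate systems.

A solution of the Cauchy problem with $C_c^\infty$ data can be multiplied by a cutoff which rises from $0$ to $1$ just after the initial surface. To the future of that surface, this changes it only on a compact set. The result is the forward solution of an equation $Pu\in C_c^\infty(M)$, and thus vanishes for $\tau\ll0$. So the following theorem covers the Cauchy problem.

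\begin{thm}
\label{ThmMain}
Let $\alpha>1$ and $R>r_2$. Let $u\in C^\infty(M)$ vanish for $\tau\ll0$ and satisfy $Pu\in C_c^\infty(M)$. Assume that for each $\eta>0$,
\begin{equation}
\label{EqHyp}
  u,\ u_r=\cO(\la v\ra^{-\alpha})\qquad\text{in }r_2+\eta\leq r\leq R.
\end{equation}
Fix $0<\delta<r_2-r_1$, and let $V$ be a product of $\pa_{t_0}$ and smooth vector fields on $\Sph^2_\omega$. Then the following hold in $t_0\geq1$.
\begin{enumerate}
\item\label{ItDer} For $0<x\leq\delta$, we have $|x\pa_xVu|\leq C(t_0+|\log x|)^{-\alpha}$.
\item\label{ItBdd} $Vu$ extends continuously to $\CH=\{x=0\}$, and $|Vu|\leq Ct_0^{-\alpha+1}$ for $r_1<r\leq R$.
\item\label{ItReg} For $0\leq\ell<\alpha-1/2$,
\begin{equation}
\label{EqSlice}
  \|Vu(t_0,\cdot,\omega)\|_{H^{1/2+\ell\log}((0,\delta))}\leq Ct_0^{-\alpha+1/2+\ell}.
\end{equation}
If in addition $\beta+\ell<\alpha-1$, then
\begin{equation}
\label{EqSpacetime}
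  Vu\in t_0^{-\beta}H^{1/2+\ell\log}\bigl((1,\infty)_{t_0}\times(0,\delta)_x\times\Sph^2\bigr).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
\label{RmkCompare}
In \cite[Theorem~2.1]{Hintz}, all derivatives of $u$ are assumed to be $O(t_0^{-\alpha})$ in the same regions, with $\alpha>3/2$. This implies \eqref{EqHyp}. The pointwise bound obtained there is $t_0^{-\alpha+3/2+\eps}$, or $t_0^{-\alpha+1+\eps}$ if $\pa_{t_0}u$ is assumed to decay one order faster. Part~\eqref{ItBdd} contains both, without the extra assumption. The regularity obtained there is \eqref{EqSpacetime} with
\[
  \beta=\alpha-3/2-\eps,\qquad\ell=1/2+\eps',\qquad 0<\eps'<\min(\eps,\alpha-1).
\]

One point of reading should be made explicit. While \cite[Theorem~1.1]{Hintz} takes $\eps'$ sufficiently small, \cite[Theorem~2.1]{Hintz} uses one letter for $\eps$ and $\eps'$. We follow the former, which is what the argument of \cite{Hintz} proves: it starts from an $L^2$ weight strictly below $\alpha-1/2$ and loses $1/2$, arriving at $\beta+\ell<\alpha-1$. We make no claim when $\beta+\ell=\alpha-1$. In any case, $\eps'=\eps$ cannot be allowed for every $\eps>0$. Generic waves approach their values on $\CH$ at the exact rate $|\log x|^{-3}$ by \cite{MaZhang}, whereas functions in $H^{1/2+(1/2+\eps')\log}(\R)$ have modulus of continuity $O(|\log x|^{-\eps'})$.
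\end{rmk}

We prove Theorem~\ref{ThmMain} in \S\S\ref{SubsecLoc}--\ref{SubsecReg}. We may assume that $u$ is real.

\subsection{Localization near the black hole}
\label{SubsecLoc}

Let $\eta>0$ be so small that $r_2+2\eta\leq R$ and Proposition~\ref{PropEnergy} below applies. Take a smooth $\chi(r)$ which equals $1$ for $r\leq r_2+\eta$ and $0$ for $r\geq r_2+2\eta$, and put $u_\chi=\chi u$. By \eqref{EqP} and \eqref{EqHyp},
\begin{equation}
\label{EqF}
  Pu_\chi=\chi Pu+2\chi'(\mu u_r+Ku)+(\mu\chi')'u=\cO(\la v\ra^{-\alpha})\quad\text{on }M.
\end{equation}

\subsection{The energy estimate}
\label{SubsecEnergy}

\begin{prop}
\label{PropEnergy}
Let $\eta>0$ be sufficiently small, depending only on $g$. Suppose the real function $\psi\in C^\infty(M)$ vanishes for $\tau\ll0$ and for $r\geq r_2+2\eta$, and $|P\psi|\lesssim\la v\ra^{-\alpha}$. Then
\[
  \int_{\{|v-s|\leq1\}}x^2\psi_r^2\lesssim\la s\ra^{-2\alpha},\qquad s\in\R.
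\]
\end{prop}

\begin{proof}
We use the multiplier $wX$, where
\[
  X=K-\pa_r,\qquad w=x^2e^{Nr+\lambda\tau},
\]
with $N$ large and $\lambda>0$ small. The energy current of $X$ is the vector field
\[
  J=2(X\psi)\rho^2\nabla\psi-G(d\psi,d\psi)X.
\]
Write $J^r=dr(J)$ and $J^\tau=d\tau(J)$. Since $g(X,X)=-\rho^2(2+\mu)<0$ and $X\tau>0$, the vectors $X$ and $-\nabla\tau$ lie in the same timelike cone. The dominant energy condition therefore gives $J^\tau\leq0$.

Set $q=(K\psi)^2+|D\psi|^2$ and $E=\psi_r^2+q$. The identity
\[
  \rho^2\psi_v=K\psi-a\sin\theta\Bigl(\frac{\psi_\phi}{\sin\theta}+a\sin\theta\,\psi_v\Bigr)
\]
shows that $\psi_v^2\lesssim q$. Thus $E$ is a positive definite form in $d\psi$, uniformly for bounded $r\geq r_1$. By \eqref{EqG},
\begin{equation}
\label{EqJr}
\begin{split}
  J^r&=2(K\psi-\psi_r)(K\psi+\mu\psi_r)+G(d\psi,d\psi)\\
     &=q+(K\psi+\mu\psi_r)^2-\mu(1+\mu)\psi_r^2,
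\end{split}
\end{equation}
which is non-negative for $r\leq r_2$.

As $\dv X=0$, we have $\dv J=2(X\psi)P\psi-(\mathcal L_XG)(d\psi,d\psi)$. To compute the Lie derivative from \eqref{EqG}, note that $X\mu=-\mu'$, that $[X,\pa_r]=[X,K]=-2r\pa_v$, and that $X$ commutes with the two vector fields in $|D\psi|^2$. We obtain
\begin{equation}
\label{EqDiv}
\begin{split}
  w^{-1}\dv(wJ)&=2(X\psi)P\psi+\lambda J^\tau+\cB,\\
  \cB&=\Bigl(N+\frac2x\Bigr)J^r+\mu'\psi_r^2+4r\psi_v\bigl((1+\mu)\psi_r+K\psi\bigr).
\end{split}
\end{equation}

We claim that $\cB$ is positive definite. First let $r_1<r\leq r_2$, and put $y=r_2-r\in[0,2)$, so that $\mu=-xy$ and $\mu'=x-y$. For $N\geq4/\gamma$,
\[
  (Nx+2)(1+\mu)\geq N\gamma x+2-4x\geq2.
\]
Hence \eqref{EqJr} gives
\[
  \Bigl(N+\frac2x\Bigr)J^r+\mu'\psi_r^2\geq Nq+(2y+x-y)\psi_r^2=Nq+(r_2-r_1)\psi_r^2.
\]
The last term of $\cB$ is at most $\frac12(r_2-r_1)\psi_r^2+C_0q$ in absolute value, with $C_0$ independent of $N$. Fix $N\geq\max(4/\gamma,C_0+1)$. Then $\cB\gtrsim E$ for $r_1<r\leq r_2$. The coefficients of $\cB$ are continuous at $r=r_2$ and independent of $v$. So for small $\eta,c>0$ we have $\cB\geq3cE$ in all of $r_1<r\leq r_2+2\eta$.

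In this region $|J^\tau|+(X\psi)^2\lesssim E$. Fix $\lambda>0$ with $\lambda|J^\tau|\leq cE$. Then \eqref{EqDiv} and Cauchy--Schwarz give
\[
  cwE\leq\dv(wJ)+Cw|P\psi|^2.
\]
Integrate over $\{\tau\leq s+1,\ x\geq\eps\}$, which meets the support of $\psi$ in a compact set. For small $\eps$, the two outward fluxes have the signs of $J^\tau$ and $-J^r$, so both can be dropped. Letting $\eps\to0$, and using that $v-\tau=r$ is bounded on the support of $\psi$, we find
\[
  \int_{\{\tau\leq s+1\}}e^{\lambda\tau}x^2\psi_r^2\lesssim\int_{-\infty}^{s+1}e^{\lambda\tau}\la\tau\ra^{-2\alpha}\,d\tau\lesssim e^{\lambda s}\la s\ra^{-2\alpha}.
\]
The last step uses $\la s\ra\leq2\la\tau\ra\la s-\tau\ra$. At points of the support with $|v-s|\leq1$ we have $s-C\leq\tau\leq s+1$, and the proposition follows.
\end{proof}

\subsection{Integration of the wave equation}
\label{SubsecInt}

The operator $L=\cC+\pa_v^2$ is elliptic on $\R_v\times\Sph^2$, since its principal part corresponds to the positive definite form $|D\psi|^2+\psi_v^2$. By \eqref{EqP} it commutes with $P$. In view of \eqref{EqF}, Proposition~\ref{PropEnergy} therefore applies to $\psi=L^ju_\chi$ for every $j\geq0$. Since $\psi$ vanishes for large $r$, Cauchy--Schwarz gives $\psi^2\leq x^{-1}\int_r^\infty(r'-r_1)^2\psi_r^2\,dr'$. Consequently
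\[
  \|L^ju_\chi\|_{L^2([s-1,s+1]\times\{r\}\times\Sph^2)}\leq C_jx^{-1/2}\la s\ra^{-\alpha}.
\]
We apply interior elliptic regularity and Sobolev embedding on the cylinder. The constants are independent of $s$ and $r$, because the coefficients of $L$ are independent of $v$ and $r$. The result is
\begin{equation}
\label{EqCrude}
  u_\chi=\cO(x^{-1/2}\la v\ra^{-\alpha}).
\end{equation}

Now \eqref{EqP}, \eqref{EqF} and \eqref{EqCrude} give
\[
  \pa_r\bigl((\mu\pa_r+2K)u_\chi\bigr)=Pu_\chi+(2r\pa_v-\cC)u_\chi=\cO(x^{-1/2}\la v\ra^{-\alpha}).
\]
Integrate this at fixed $(v,\theta,\phi)$, starting from $r=r_2+2\eta$. The operators in the definition of $\cO$ commute with $\pa_r$, and $x^{-1/2}$ is integrable. Thus
\begin{equation}
\label{EqNull}
  (\mu\pa_r+2K)u_\chi=\cO(\la v\ra^{-\alpha}).
\end{equation}

\subsection{Decay and regularity at the Cauchy horizon}
\label{SubsecReg}

We pass to the coordinates $(t_0,x,\omega)$, with $t_0\geq1$. For $x\leq\delta$ we have $u=u_\chi$ and $|\mu|\asymp x$. So \eqref{EqDx}, \eqref{EqCrude} and \eqref{EqNull} give $x\pa_xu=\cO(\la v\ra^{-\alpha})$. Since $V$ commutes with $x\pa_x$, part~\eqref{ItDer} follows from \eqref{EqV}.

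Away from $\CH$, \eqref{EqCrude} and \eqref{EqHyp} show that
\begin{equation}
\label{EqAway}
  |Vu|\lesssim t_0^{-\alpha},\qquad r_1+\delta\leq r\leq R.
\end{equation}
We integrate part~\eqref{ItDer} from $x=\delta$ towards $x=0$. The integral
\[
  \int_0^\delta(t_0+|\log x|)^{-\alpha}\,\frac{dx}{x}\leq\frac{2}{\alpha-1}\,t_0^{-\alpha+1}
\]
converges uniformly in $t_0\geq1$. Hence $Vu$ converges uniformly as $x\to0$, and part~\eqref{ItBdd} follows.

For part~\eqref{ItReg}, choose $\delta<\delta'<r_2-r_1$ and a smooth $\zeta$ which equals $1$ on $[0,\delta]$ and $0$ on $[\delta',\infty)$. Put
\[
  f(t_0,x,\omega)=\zeta(|x|)\,u(t_0,|x|,\omega),\qquad x\in\R.
\]
By part~\eqref{ItDer} for $\delta'$, and by \eqref{EqAway}, we have $|x\pa_xVf|\lesssim(t_0+|\log x|)^{-\alpha}$ for all $x>0$. Lemma~\ref{LemmaLog} below yields
\begin{equation}
\label{EqSliceExt}
  \|Vf(t_0,\cdot,\omega)\|_{H^{1/2+\ell\log}(\R)}\lesssim t_0^{-\alpha+1/2+\ell},
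\end{equation}
which proves \eqref{EqSlice}.

The hypotheses are invariant under time translation, so \eqref{EqSliceExt} also holds for $t_0\geq1/2$. Let $F$ be $t_0^\beta Vf$ times a smooth cutoff in $t_0$ which is $0$ for $t_0\leq1/2$ and $1$ for $t_0\geq1$. The weight $m(\xi)=\la\xi\ra^{1/2}\la\log\la\xi\ra\ra^\ell$ satisfies $m(\xi,\xi')\lesssim m(\xi)+\la\xi'\ra$. We use this in charts on $\Sph^2$, with $\xi$ dual to $x$ and $\xi'$ dual to $(t_0,\omega)$:
\[
  \|F\|^2_{H^{1/2+\ell\log}}\lesssim\int_{\R\times\Sph^2}\Bigl(\|F\|^2_{H^{1/2+\ell\log}(\R_x)}+\|\nabla_{t_0,\omega}F\|^2_{L^2(\R_x)}\Bigr)\lesssim\int_{1/2}^\infty t_0^{2(\beta+\ell-\alpha)+1}\,dt_0.
\]
This is finite when $\beta+\ell<\alpha-1$. This proves \eqref{EqSpacetime} and completes the proof of Theorem~\ref{ThmMain}.

\begin{proof}[Proof of Theorem~\ref{ThmIntro}]
Each $L^ju$ is again a wave with $C_c^\infty$ data, so Theorem~\ref{ThmPrice} applies to it. Cut $u$ off near the initial surface as above, and fix $R>r_2$. Elliptic regularity for $L$ gives $u=\cO(\la v\ra^{-3})$ in $r_2\leq r\leq R$. Integrating \eqref{EqP} from $r=r_2$, where $\mu=0$, gives $\mu u_r=\cO(\la v\ra^{-3})$ in the same region. Thus \eqref{EqHyp} holds with $\alpha=3$.

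Continuity and the pointwise bound follow from Theorem~\ref{ThmMain}\eqref{ItBdd}, together with Theorem~\ref{ThmPrice} for $r\geq R$. The Sobolev bounds are \eqref{EqSlice} with $\ell=1/2+\eps$. They hold for all derivatives in $(t_0,\omega)$, so Taylor's formula shows that $u$ is smooth as a map into the Sobolev space.
\end{proof}

\section{Logarithmic Sobolev regularity in one variable}
\label{SecLog}

It remains to prove the lemma used in \eqref{EqSliceExt}. We use the usual splitting from real interpolation between $L^2$ and $H^1$.

\begin{lemma}
\label{LemmaLog}
Let $0\leq\ell<\alpha-1/2$ and $t\geq1$. Let $f\in C^1(\R\setminus\{0\})$ be even, vanish for $|x|\geq2$, and satisfy $|xf'(x)|\leq(t+|\log x|)^{-\alpha}$ for $x>0$. Then
\[
  \|f\|_{H^{1/2+\ell\log}(\R)}\leq C_{\alpha,\ell}\,t^{-\alpha+1/2+\ell}.
\]
\end{lemma}

\begin{proof}
For an integer $j\geq0$, put $h=e^{-j}$ and $f_j(x)=f(\max(|x|,h))$. Then
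\begin{alignat*}{2}
  |f(x)-f_j(x)|&\leq(t+j)^{-\alpha}\log(h/x),&\qquad&0<x<h,\\
  |f_j'(x)|&\leq(t+j)^{-\alpha}x^{-1}(1+\log(x/h))^\alpha,&&x>h.
\end{alignat*}
The first line follows by integrating $f'$. The second follows from $t+j\leq(t+|\log x|)(1+\log(x/h))$. Since $f=f_j$ for $|x|\geq h$ and $f_j'=0$ for $|x|<h$, rescaling $x$ by $h$ gives
\[
  h^{-1}\|f-f_j\|_{L^2}^2+h\|f_j'\|_{L^2}^2\lesssim(t+j)^{-2\alpha}.
\]
For $j=0$, this and Poincar\'e's inequality for $f_0$ give $\|f\|_{L^2}\lesssim t^{-\alpha}$. For every $j$, writing $f=(f-f_j)+f_j$ and applying Plancherel's theorem gives
\[
  \int_{e^j\leq|\xi|\leq e^{j+1}}|\xi|\,|\hat f(\xi)|^2\,d\xi\lesssim(t+j)^{-2\alpha}.
\]
On this frequency range $\la\log\la\xi\ra\ra\lesssim t+j$. Therefore
\[
  \|f\|^2_{H^{1/2+\ell\log}}\lesssim\sum_{j\geq0}(t+j)^{2\ell-2\alpha}\lesssim t^{2\ell-2\alpha+1}.\qedhere
\]
\end{proof}

\end{document}
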